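# Geometric integrated information of the infinite range Ising model for any number of components

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the geometric integrated information of the infinite range Ising model with parallel updates, maximized over partitions of $N$ spins into $K$ components. For every $N$ and $K$, and any bounded range of inverse temperatures, the maximum is found up to an additive constant. Whenever it diverges, it is found up to a vanishing error. At the critical point the maximum over all partitions is $\frac12\log\left(\frac2\pi\log N\right)+o(1)$, and components of size $\sqrt N(\log N)^6$ attain this value. The partition into single spins gives $\log(1+m)$ in the limit, where $m$ is the spontaneous magnetization. These results show that the extensive index obtained by Citton and Caticha for $K=2,3$ is a different quantity. We also solve the optimal partition problem of that index for every $K$. It has exactly one symmetry breaking transition, which is discontinuous for all $K\ge3$.

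## 1 Introduction

Integrated Information Theory seeks a quantitative marker of consciousness in the difference between a system and a disconnected version of itself [1]. Related indices have found clinical use [2], but little is known about how the proposed measures behave in large systems.

Oizumi, Tsuchiya and Amari [3] defined the geometric integrated information $\phi_G$ as a Kullback-Leibler divergence to a manifold of disconnected models. They bounded it by the mutual information between consecutive states and by the stochastic interaction [4]. No general closed form is known for discrete variables [5], and comparisons of this and related measures have been largely numerical [6, 7]. Analytical results for large systems exist for other indices. Aguilera and Di Paolo treated a Wasserstein index for kinetic Ising models [8], and bounds are known for the measures of IIT 4.0 [9, 10]. For a mean field spin model, the equal-time mutual information between two blocks is known to diverge logarithmically at the critical point [11].

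The closest work is that of Citton and Caticha [12]. They considered the infinite range Ising model with parallel updates and maximized over partitions into two or three components. Implementing the disconnection by site dilution, they found an extensive index whose optimal partition breaks symmetry at low temperature. They asked how the maximum depends on the number of components, and suggested that it is monotonic.

In this paper we treat every number of components. We first solve the minimization that defines $\phi_G$ asymptotically, by constructing a disconnected model and proving a matching bound for all others (Theorems 1 and 2). The answer is not extensive, and it is not monotonic in the number of components. We then identify the index of [12] as the divergence to one particular disconnected model, and find its optimal partitions for every $K$ (Theorem 3). The longer proofs are in the Supplementary Material.

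## 2 Geometric Integrated Information

Let $X,Y\in\{\pm1\}^N$ be consecutive states, with a strictly positive joint distribution $P$. A partition $\Pi$ has nonempty components $a=1,\dots,K$, with sizes $n_a$ and states $X_a,Y_a$. Following [3, 12], let $\mathcal M_G$ be the set of distributions with $Q(Y_a|X)=Q(Y_a|X_a)$ for all $a$. The constraints do not involve $Q(X)$, so the optimal choice is $Q(X)=P(X)$, and

$$
\phi_G(\Pi)=\min_{Q\in\mathcal M_G}\mathbb E\log\frac{P(Y|X)}{Q(Y|X)} . \tag{1}
$$

The constraints are linear in $Q(y|x)$, so mixtures of admissible transition rules are admissible. We write $\Phi_K$ for the maximum of $\phi_G$ over partitions with $K$ components, and $\Phi_G=\max_K\Phi_K$. These quantities are not divided by $N$.

Our upper bounds come from looking at one component at a time. For a set $G$ of past states define

$$
L(G)=\max_a\ \max_{x_a}\ \sum_{y_a}\ \max_{x'\in G,\ x'_a=x_a}P(y_a|x'),
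$$

where an empty maximum is zero. The inner sum is a Shtarkov sum [13], whose logarithm is also known as maximal leakage [14].

**Lemma 1.** *Let $G_0\subset G_1\subset\cdots$ exhaust the past states, and let $J$ be the first index with $X\in G_J$. If $L_j\ge\max\{1,L(G_j)\}$ and the weights $w_j>0$ sum to one, then*

$$
\phi_G(\Pi)\le\mathbb E\log(L_J/w_J).
$$

*Proof.* Fix $j$ and put $\epsilon(x)=\mathbf 1_{G_j}(x)/L_j$. By the definition of $L$, there are probability distributions $q_a(\cdot|x_a)$ with $q_a(y_a|x_a)\ge\epsilon(x)P(y_a|x)$ for all $x$ and $y_a$. Set

$$
Q_j(y|x)=\epsilon(x)P(y|x)+(1-\epsilon(x))\prod_a\frac{q_a(y_a|x_a)-\epsilon(x)P(y_a|x)}{1-\epsilon(x)},
$$

omitting the second term if $\epsilon(x)=1$. Each factor of the product is a probability distribution, so the marginal of $Q_j$ on component $a$ is $q_a(y_a|x_a)$. Hence $Q=\sum_jw_jQ_j$ is admissible. It satisfies $Q(y|x)\ge(w_j/L_j)P(y|x)$ for $x\in G_j$. ∎

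This construction is a version of the completion of sub-no-signalling correlations, known for two players [15]. It works for any $K$ here because $\mathcal M_G$ constrains only single components. Taking $G_0$ to be all states shows that, for *any* binary system, the partition into single units has $\phi_G\le\log2$.

Our lower bounds come from hypothesis testing. Let $W$ be an auxiliary variable distributed jointly with $X$. Extend the two models to $P(w,x)P(y|x)$ and $P(w,x)Q(y|x)$, which leaves their divergence unchanged.

**Lemma 2.** *Let $F(W,X,Y)\ge0$ satisfy $\mathbb E_QF\le\alpha$ for every admissible $Q$. If $\theta>0$ and $P(F<\theta)\le\varepsilon\le1/2$, then*

$$
\phi_G(\Pi)\ge(1-\varepsilon)\log(\theta/\alpha)-H_2(\varepsilon),
$$

*where $H_2$ is the binary entropy.*

*Proof.* The event $E=\{F\ge\theta\}$ has $Q(E)\le\alpha/\theta$ by Markov's inequality. By data processing, the divergence is at least $P(E)\log(1/Q(E))-H_2(P(E))$. ∎

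## 3 Long range kinetic Ising model

We use the homogeneous model of [12], with unit coupling:

$$
P(X,Y)=\frac1Z e^{\beta N\mu\nu},\qquad \mu=\frac1N\sum_ix_i,\quad \nu=\frac1N\sum_iy_i .
$$

Put $f(u)=\tanh\beta u$, and let $B^n_s$ be the law of $n$ independent spins with mean $s$. Given $X$, the state $Y$ has law $B_t^N$ with $t=f(\mu)$. Given $Y$, the state $X$ has law $B^N_{f(\nu)}$. The spontaneous magnetization $m$ is the largest solution of $m=f(m)$.

Throughout, $N\ge2$ and $0<\beta\le\beta_0$, where $\beta_0$ is arbitrary but fixed. Constants $C$ depend only on $\beta_0$, and $\asymp$ means equality up to such constant factors.

The future depends on the past only through $\mu$, which takes $N+1$ values. The mutual information bound of [3] therefore gives

$$
\phi_G(\Pi)\le I(X;Y)\le\log(N+1). \tag{2}
$$

So $\phi_G/N\to0$ at every temperature. The same argument gives $\phi_G\le2\log(N+1)$ for the modular model of [12], where the future depends on two magnetizations. The extensive expressions of [12] thus cannot equal (1). We return to them in Section 5.

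The correct scale is set by the finite size susceptibility

$$
\chi=\min\left\{\sqrt N,\ |\beta-1|^{-1}\right\}.
$$

Let $d(u)$ be the distance from $u$ to the set $\{0,m,-m\}$, and let $\rho$ be the law of $\mu$. The following estimates express the usual Curie-Weiss scaling [16] in the uniform form we need. They are proved in A.1.

**Lemma 3.**

*(a) Both $\mathbb E(\mu-\nu)^2$ and $\mathbb E(f(\mu)-f(\nu))^2$ are at most $4/N$.*

*(b) For $|u|\le1$, $\ |u-f(u)|\asymp d(u)\left(|\beta-1|+d(u)^2\right)$.*

*(c) Both $\mathbb E\,d(\mu)^2$ and $\mathbb E\,d(t)^2$ are at most $C\chi/N$.*

*(d) For possible values $u$ of $\mu$ with $|u|\le1/2$,*

$$
\left|\log\frac{\rho(u+2/N)}{\rho(u)}\right|\le C\left(|u-f(u)|+\frac1N\right).
$$

*(e) For fixed $\beta$, $|\mu|\to m$ in probability.*

## 4 Optimal partitions

### 4.1 Any number of components

Define

$$
\Lambda(k)=\frac12\log\left(\frac4\pi\log k\right),\qquad \kappa=\min\left\{K,\ \chi\left(1-\frac KN\right)\right\}.
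$$

In the limits of this subsection, $N$, $\beta$ and the partition may vary together in any way.

**Theorem 1.** *For all $N$, $K$ and $\beta\le\beta_0$,*

$$
\left|\Phi_K-\tfrac12\log\log(\kappa+2)\right|\le C. \tag{3}
$$

*Moreover,*

$$
\Phi_K=\Lambda(\kappa)+o(1)\ \ \text{as }\kappa\to\infty,\qquad \Phi_G=\Lambda(\chi)+o(1)\ \ \text{as }\chi\to\infty. \tag{4}
$$

*In particular, at $\beta=1$,*

$$
\Phi_G=\frac12\log\log N+\frac12\log\frac2\pi+o(1).
$$

Call a component *large* if $n_a\ge N/\chi$. Such a component can resolve the fluctuations of the global field from its own spins. Among $k$ large components, the worst estimate of the field is off by about $\sqrt{2\log k}$ standard deviations. A disconnected model must spread its prediction over this range, which costs $\log\left(2\sqrt{2\log k}/\sqrt{2\pi}\right)=\Lambda(k)$. By Lemma 1, this cost is paid once for all the components together.

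The next two propositions make this picture precise. They are proved in A.2 and A.3.

**Proposition 1.** *If $\Pi$ has at most $k$ large components, then $\phi_G(\Pi)\le\frac12\log\log(k+2)+C$. If also $k\le\chi$ and $k\to\infty$, then $\phi_G(\Pi)\le\Lambda(k)+o(1)$.*

**Proposition 2.** *If $k\to\infty$ through integers and $\Pi$ has at least $2k$ components of size at least $(\log k)^5N/\chi$, then $\phi_G(\Pi)\ge\Lambda(k)-o(1)$.*

*Proof of Theorem 1.* A large component has $n_a\ge\sqrt N>1$, so $n_a-1\ge n_a/2\ge N/(2\chi)$. Since $\sum_a(n_a-1)=N-K$, there are at most $2\chi(1-K/N)$ large components. There are also at most $K$ and at most $\chi$ of them. Proposition 1 with $k=\min\{2\kappa,\chi\}$ gives the upper bounds for $\Phi_K$, and with $k=\chi$ it gives the one for $\Phi_G$.

For large $\kappa$, put $k=\lfloor\kappa/(\log\kappa)^6\rfloor$. Form $2k<K$ components of size $\lfloor(N-K)/(2k)\rfloor$. At least $K$ spins remain, and we divide them into $K-2k$ further components. Since $N-K\ge\kappa N/\chi$, Proposition 2 applies and gives $\Phi_K\ge\Lambda(\kappa)-o(1)$. The choice $K=\lfloor\chi\rfloor$ gives the lower bound for $\Phi_G$. For bounded $\kappa$, the lower bound in (3) follows from $\Phi_K\ge0$. ∎

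The propositions also describe the optimal partitions. As $\chi\to\infty$, a partition with $\phi_G=\Phi_G-o(1)$ must have $\chi^{1-o(1)}$ large components. Conversely, it is enough to have $\chi^{1-o(1)}$ components of size at least $(\log\chi)^5N/\chi$.

At $\beta=1$, nearly equal components of size $\sqrt N(\log N)^6$ are therefore optimal up to $o(1)$. Refining them to sizes below $\sqrt N$ makes $\phi_G$ bounded. In addition, $\Phi_{\lfloor\sqrt N\rfloor}\to\infty$ while $\Phi_N\le\log2$, so $\Phi_K$ is not monotonic in $K$. For fixed $K$ it remains bounded, even at the critical point.

### 4.2 Components of bounded size

For small components the limit is explicit at every temperature. The proof is in A.4.

**Theorem 2.** *Fix $\beta$ and $n$. Suppose that all components have size at most $n$, and that the number of components of size $n$ tends to infinity. Then*

$$
\phi_G(\Pi)\to\log S_n,\qquad S_n=\sum_{y\in\{\pm1\}^n}\max\{B^n_m(y),B^n_{-m}(y)\}.
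$$

*In particular, the partition into single spins has $\phi_G\to\log(1+m)$.*

For single spins, the stochastic interaction is $N[H(y_1|x_1)-H(y_1|X)]$. The two entropies converge to those of a spin with mean $m^2$ and with mean $m$, respectively. The stochastic interaction is therefore extensive for $\beta>1$, while $\phi_G$ stays bounded. The equality of the two measures reported in [12] does not hold for the definition (1).

## 5 Disconnection by site dilution

In [12], the conditional distribution $P(Y_a|X_a)$ is replaced by the transition rule of a system whose couplings between components have been deleted. These are different objects. Conditioning on $X_a$ leaves the field of the other spins in place, and for a macroscopic component $X_a$ predicts that field accurately. Deleting the couplings removes it.

The resulting index still has a clear meaning. Let $P_\Pi(Y|X)$ be the transition rule after the deletion, and let $n_a/N\to\gamma_a>0$ with $K$ fixed. Take $\beta>1$ and put $h=\beta m$, so that $m=\tanh h$ and $h$ increases with $\beta$. By Lemma 3(e) and the law of large numbers, all component magnetizations approach a common value $\pm m$. Hence

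$$
\psi(\gamma):=\lim_{N\to\infty}\frac1N\mathbb E\log\frac{P(Y|X)}{P_\Pi(Y|X)}
=hm-\log\cosh h+\frac1h\sum_{a=1}^Kg(h\gamma_a), \tag{5}
$$

where $g(z)=z\log\cosh z-mz^2$. This is the formula of [12], where it was maximized for $K=2$ and, numerically, for $K=3$. The following result, proved in A.5, covers every $K$.

**Theorem 3.** *For each $\beta>1$, the maximum of $\psi$ is strictly increasing in $K$. For each $K\ge2$ there is a threshold $\beta_K$ with the following properties.*

1. *For $1<\beta<\beta_K$, the equal partition is the only maximizer.*
2. *For $\beta>\beta_K$, every maximizer has one bigger component and $K-1$ equal smaller ones.*
3. *The transition is continuous for $K=2$, where $\beta_2=2$ as found in [12]. It is discontinuous for every $K\ge3$.*
4. *As $K\to\infty$, $\beta_K/K\to z_*$, where $z_*\in(0.57,0.58)$ maximizes $z\log(1+e^{-2z})$.*

In [12] the transition is associated with $\beta=K$, where equal isolated components become ferromagnetic. Part 4 shows that this criterion fails for large $K$. The symmetry breaks while those components are still paramagnetic.

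## 6 Conclusions

We have determined how the geometric integrated information of the infinite range model depends on size, temperature and number of components. Its maximum over partitions is bounded at every fixed noncritical temperature. At the critical point it diverges as $\frac12\log\log N$, and the partitions that attain it have $N^{1/2+o(1)}$ components large enough to resolve the critical fluctuations. The extensive index obtained by site dilution behaves differently: it increases with $K$, and its optimal partition has a single transition.

Two problems remain. For macroscopic components at fixed $K$ and $\beta$, we have bounded $\phi_G$ but have not found its limit. For the modular model we have shown only that it is not extensive.

## A Supplementary Material

We write $u_a$ and $v_a$ for the magnetizations per spin of $X_a$ and $Y_a$.

### A.1 Fluctuations of the magnetization

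**(a)** Consider

$$
\xi=(\mu-f(\nu))-(\nu-f(\mu))=(\mu-\nu)+(f(\mu)-f(\nu)).
$$

In the first expression each bracket has second moment at most $1/N$, so $\mathbb E\xi^2\le4/N$. In the second, the two brackets have the same sign because $f$ is increasing. Each of them is therefore at most $|\xi|$ in absolute value.

**(b)** The partial fraction expansion of $\tanh$ gives $u-f(u)=u\,\sigma(u^2)$, with

$$
\sigma(w)=1-\sum_{j\ge1}\frac{2\beta}{\beta^2w+(j-\frac12)^2\pi^2}.
$$

Here $\sigma(0)=1-\beta$, and $\sigma'\asymp\beta^3$ on $[0,1]$. For $\beta\le1$ this gives $\sigma(u^2)\asymp1-\beta+u^2$, as required.

For $\beta>1$ we have $\sigma(m^2)=0$. Hence $m^2\asymp\beta-1$ and

$$
|u-f(u)|\asymp|u|\,\big||u|-m\big|\,(|u|+m).
$$

The smaller of the first two factors is $d(u)$. The larger one, and the third factor, are both $\asymp m+d(u)$. This proves (b).

**(c)** We use the exchangeable pair argument of [17]. The function $\ell(u)=d(u)\operatorname{sgn}(u-f(u))$ is 1-Lipschitz, since its sign changes only at zeros of $d$. The pair $(\mu,\nu)$ is exchangeable and $\mathbb E[\nu|X]=f(\mu)$. Therefore

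$$
\mathbb E\,d(\mu)|\mu-f(\mu)|=\mathbb E\,\ell(\mu)(\mu-\nu)=\tfrac12\mathbb E(\ell(\mu)-\ell(\nu))(\mu-\nu)\le2/N .
$$

By (b) and Jensen's inequality, $|\beta-1|\,\mathbb E\,d(\mu)^2+(\mathbb E\,d(\mu)^2)^2\le C/N$. This gives the first bound. The second follows from $d(t)\le\beta\,d(\mu)$, as $f$ is $\beta$-Lipschitz and fixes $0$ and $\pm m$.

**(d)** We have $\rho(u)\propto\binom N{N(1+u)/2}\cosh^N\beta u$. The logarithm of the ratio is thus $-2V'(u)+O(1/N)$, where

$$
V'(u)=\operatorname{artanh}u-\beta f(u)=[\operatorname{artanh}u-\operatorname{artanh}f(u)]+\beta[u-f(u)] .
$$

For $|u|\le1/2$, this is at most $C|u-f(u)|$ in absolute value.

**(e)** Stirling's formula gives $\rho(u)\propto e^{-NV(u)+O(\log N)}$. By the last display, $V'$ has the sign of $u-f(u)$. The only global minima of $V$ are therefore $\pm m$. ∎

### A.2 Upper bound

We prove Proposition 1. Differentiating $B^n_s(y)$ with respect to $s$ gives, for $|s|\le\tanh\beta_0$,

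$$
\tau_n(s):=\sum_y\left(\partial_sB^n_s(y)\right)_+=\frac{\mathbb E_s\left|\sum_i(y_i-s)\right|}{2(1-s^2)}\le C\sqrt n .
$$

By the central limit theorem and the bounded second moment, $\tau_n(s)=(1+o(1))\sqrt{n/2\pi}$ as $n\to\infty$ and $s\to0$. For any interval $[s_1,s_2]$,

$$
\sum_y\max_{s_1\le s\le s_2}B^n_s(y)\le1+\int_{s_1}^{s_2}\tau_n(s)\,ds . \tag{6}
$$

Put $\lambda=\sqrt{2\log(k+2)}>1$. Let $G_j$ be the set of past states satisfying

$$
\sqrt{n_a}\,|u_a-t|\le2^j(\lambda+2\sqrt\lambda)\ \text{ for all large }a,\qquad d(t)\le2^j\sqrt{\lambda\chi/N}.
$$

**Probability of $G_j$.** Since $t=f(\mu)$,

$$
\sqrt{n_a}\,|u_a-t|\le\sqrt{n_a}\,|u_a-f(\nu)|+\sqrt N\,|f(\nu)-f(\mu)| .
$$

Given $Y$, Hoeffding's inequality shows that the first term exceeds $r$ with probability at most $2e^{-r^2/2}$. Take $r=2^j(\lambda+\sqrt\lambda)$ and a union bound over the large components. Apply Chebyshev's inequality with Lemma 3(a) to the second term, and with Lemma 3(c) to $d(t)$. This gives

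$$
P(G_j^c)\le2k\,e^{-4^j(\lambda+\sqrt\lambda)^2/2}+\frac C{4^j\lambda}\le\frac C{4^j\lambda}.
$$

**Size of $L(G_j)$.** We have $P(y_a|x)=B^{n_a}_t(y_a)$, with $|t|\le\tanh\beta_0$.

For a large component, fixing $x_a$ confines $t$ on $G_j$ to an interval of length $2^{j+1}(\lambda+2\sqrt\lambda)/\sqrt{n_a}$. For any other component, $t$ lies in at most three intervals, each of length at most $2^{j+1}\sqrt{\lambda/n_a}$. By (6), the Shtarkov sums are at most $C2^j\lambda$ and $3+C2^j\sqrt\lambda$, respectively. We may therefore take $L_j=C2^j\lambda$.

Now let $k\to\infty$ with $k\le\chi$. Then $\beta\to1$, so $m\to0$. On $G_0$ we have $|t|\le m+\sqrt{\lambda/\chi}\to0$, using $\chi^2\le N$. Large components have $n_a\ge\sqrt N\to\infty$. The asymptotic form of $\tau_n$ thus allows the sharper choice

$$
L_0=(1+o(1))\frac{2\lambda}{\sqrt{2\pi}}=(1+o(1))\,e^{\Lambda(k)} .
$$

**Conclusion.** Use Lemma 1 with $w_0=1-1/(2\lambda)$ and $w_j=2^{-j}/(2\lambda)$ for $j\ge1$. Since $P(J=j)\le P(G_{j-1}^c)$,

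$$
\phi_G\le\log\frac{L_0}{w_0}+\sum_{j\ge1}\frac C{4^j\lambda}\log(C4^j\lambda^2)\le\log L_0+C\,\frac{1+\log\lambda}\lambda .
$$

The two choices of $L_0$ give the two assertions. ∎

### A.3 Lower bound

We prove Proposition 2. The hypothesis forces $k\le\chi$, so $\beta\to1$ and $m\to0$. Keep the $k$ smallest of the $2k$ given components and label them $1,\dots,k$. Their sizes satisfy

$$
(\log k)^5N/\chi\le n_a\le N/k .
$$

Fix $\eta\in(0,1)$ and $\delta>0$, and now put $\lambda=\sqrt{2(1-\eta)\log k}$. All estimates below are uniform over these $k$ components.

Let $W$ be the state preceding $X$ in the stationary chain, and let $\omega$ be its magnetization. Then $\omega$ has law $\rho$, and given $W$ the state $X$ has law $B^N_{f(\omega)}$. Write $p_a(u|\omega)$ for the conditional law of $u_a$, and set

$$
\Omega=\{\omega:\ d(\omega)\le\lambda\sqrt{\chi/N}\}.
$$

The test function is

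$$
F=\frac1k\sum_{a=1}^kF_a,\qquad F_a=R_a\,\mathbf 1\{|v_a-\omega|\le\delta/\sqrt{n_a}\},\qquad
R_a=\frac{\mathbf 1\{\omega\in\Omega,\ |u_a-\omega|\le\lambda/\sqrt{n_a}\}}{\lambda\sqrt{n_a}\;p_a(u_a|\omega)} .
$$

**Step 1: $\rho$ is locally flat.** Any point $u$ within $2\lambda/\sqrt{n_a}$ of $\Omega$ has $d(u)\le2\lambda\sqrt{\chi/N}$, and so $u=o(1)$. Both $|\beta-1|$ and $\chi/N$ are at most $1/\chi$. Lemma 3(b) therefore gives

$$
|u-f(u)|\le C\lambda^3/\sqrt{N\chi}. \tag{7}
$$

Consider an interval of length $2\lambda/\sqrt{n_a}$ that meets $\Omega$. It spans at most $\lambda N/\sqrt{n_a}$ steps of size $2/N$. By Lemma 3(d), $\log\rho$ varies on it by at most

$$
C\lambda^4\sqrt{\frac N{n_a\chi}}\le\frac C{\sqrt{\log k}}\to0 .
$$

**Step 2: the mean of $F$ in a disconnected model.** Let $Q$ be admissible and write $n=n_a$. Under $Q$, the law of $Y_a$ given $(W,X)$ depends only on $X_a$. Given $W$ and $u_a$, the state $X_a$ is uniform among those with magnetization $u_a$. Hence $v_a$, given $(W,u_a)$, has a law $q(v|u_a)$ that does not depend on $W$.

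Put $I_u=[u-\lambda/\sqrt n,\,u+\lambda/\sqrt n]$. The factor $p_a$ cancels, leaving

$$
\mathbb E_QF_a=\frac1{\lambda\sqrt n}\sum_{u,v}q(v|u)\,\rho\{\omega\in\Omega\cap I_u:\ |\omega-v|\le\delta/\sqrt n\}.
$$

Only intervals $I_u$ that meet $\Omega$ contribute. Such an interval contains $(1+o(1))\lambda N/\sqrt n$ possible values of $\omega$. At most $(1+o(1))\delta N/\sqrt n$ of them lie within $\delta/\sqrt n$ of $v$. By Step 1, the probability in the sum is at most $(1+o(1))(\delta/\lambda)\rho(I_u)$.

The values of $u$ have spacing $2/n$, so each $\omega$ lies in at most $\lambda\sqrt n+1$ intervals. Thus $\sum_u\rho(I_u)\le\lambda\sqrt n+1$, and uniformly in $Q$,

$$
\mathbb E_QF\le(1+o(1))\,\delta/\lambda . \tag{8}
$$

**Step 3: the value of $F$ in the full model.** We use the bound $\binom nj\ge e^{nH_2(j/n)}/\sqrt{2n}$ for $0<j<n$ [18]. For $u,\omega=o(1)$ it gives

$$
p_a(u|\omega)\ge(2n_a)^{-1/2}\exp\left[-(1+o(1))\,n_a(u-f(\omega))^2/2\right].
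$$

Where $R_a\ne0$, (7) and $n_a\le N/k$ imply $|u_a-f(\omega)|\le(1+o(1))\lambda/\sqrt{n_a}$. So for large $k$,

$$
0\le R_a\le e^{(1+o(1))\lambda^2/2}\le k^{1-\eta/2}.
$$

Given $W$ with $\omega\in\Omega$, the $R_a$ are independent. Their means are $1+o(1)$, by counting the allowed values of $u_a$. Their average $\bar R$ thus has conditional variance at most $2k^{-\eta/2}$.

Next, $t-\mu=\mathbb E[\nu-\mu|X]$, so Lemma 3(a) gives $\mathbb E(t-\omega)^2\le16/N$. Outside an event of probability at most $16/\sqrt k$, we therefore have

$$
|t-\omega|\le k^{1/4}/\sqrt N\le k^{-1/4}/\sqrt{n_a}.
$$

Condition on $(W,X)$ satisfying this and $\omega\in\Omega$. The indicators involving $v_a$ are independent. By the Berry-Esseen theorem their means are $\vartheta+o(1)$, where $\vartheta$ is the standard Gaussian measure of $[-\delta,\delta]$. Hence $F$ has conditional mean $(\vartheta+o(1))\bar R$ and conditional variance at most $k^{-\eta/2}\bar R$.

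Finally, $\rho(\Omega^c)\le C/\lambda^2$ by Lemma 3(c). Applying Chebyshev's inequality first to $\bar R$ and then to $F$ gives

$$
P(F<(1-\eta)\vartheta)\le C\lambda^{-2}+16k^{-1/2}+O(k^{-\eta/2})=O(1/\log k). \tag{9}
$$

**Step 4.** Insert (8) and (9) in Lemma 2. Since $\log\lambda/\log k\to0$,

$$
\phi_G\ge\log\frac{(1-\eta)\vartheta\lambda}{\delta}-o(1)=\frac12\log\log k+\log\frac{\sqrt2\,(1-\eta)^{3/2}\vartheta}{\delta}-o(1).
$$

Now let $\eta\to0$ and $\delta\to0$. Then $\vartheta/\delta\to\sqrt{2/\pi}$, and the constant tends to $\frac12\log(4/\pi)$. ∎

### A.4 Bounded components

We prove Theorem 2. The number $S_n-1$ is the total variation distance between $B^n_m$ and $B^n_{-m}$, so $S_n$ is nondecreasing in $n$.

Take $G_0=\{||t|-m|\le\varepsilon\}$, and let $G_1$ be all states. Then $L(G_0)\le S_n+O(\varepsilon)$ and $L(G_1)\le2^n$. Also $P(G_0)\to1$ by Lemma 3(e). Lemma 1 with weights $1-\varepsilon$ and $\varepsilon$, followed by $\varepsilon\to0$, gives $\limsup\phi_G\le\log S_n$. This settles the case $m=0$.

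For $m>0$, take $W$ and $\omega$ as in A.3. Let $\Theta$ be the step function with $\Theta(0)=1/2$, and let $\mathbf e$ be the state of $n$ spins all equal to $+1$. Let $F$ be the average, over the components of size $n$, of the bounded variables

$$
F_a=\frac{\mathbf 1\{X_a=\mathbf e\}}{B^n_{f(\omega)}(\mathbf e)}\,\Theta(\omega v_a).
$$

For admissible $Q$, the symmetry of $\rho$ gives

$$
\mathbb E_QF_a=\sum_{y_a}Q(y_a|X_a=\mathbf e)\sum_\omega\rho(\omega)\Theta(\omega v_a)=\frac12 .
$$

Under $P$ we have $|\omega|\to m$ and $t-\omega\to0$ in probability. Apply the law of large numbers conditionally on $(W,X)$, and then conditionally on $W$. This shows that $F$ converges in probability to the mean of $\Theta(v_a)$ under $B^n_m$, which is $S_n/2$. Lemma 2 gives $\liminf\phi_G\ge\log S_n$. Finally, $S_1=1+m$. ∎

### A.5 Optimal partitions under site dilution

We prove Theorem 3. By (5), we must maximize $\sum_ag(z_a)$ over $z_a\ge0$ with $\sum_az_a=h$. The reduction to two distinct values below is the one familiar from the mean field Potts model [19].

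**Monotonicity.** The function $g(z)/z=\log\cosh z-mz$ is strictly decreasing on $(0,h]$. Splitting any component therefore strictly increases the sum. The maximum is strictly increasing in $K$, and every maximizer has all $z_a>0$.

**Shape of the maximizers.** Direct differentiation gives

$$
g''(z)=\frac{b(z)}{\cosh^2z},\qquad b(z)=z-m-\frac{\sinh(h-2z)}{\cosh h},\qquad g'''(z)=\frac{3-2z\tanh z}{\cosh^2z}.
$$

The function $b$ is strictly increasing and $b(0)<0$. It has a single zero $c$, which depends continuously on $h$. Since $g''(9/8)>2-2m>0$, we have $c<9/8$. The function $g'''$ decreases while it is positive, and is negative afterwards. Since $g'''(9/8)>2/5$, we have $g'''>2/5$ on $[0,c]$.

At a maximizer all the $g'(z_a)$ are equal. The second order condition allows at most one coordinate above $c$. An unequal maximizer is therefore of the form

$$
(z_+,z_-,\dots,z_-),\qquad z_-<c<z_+,\qquad g'(z_-)=g'(z_+).
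$$

For $0<y\le c$ we have $g'''(c+y)<g'''(c-y)$. Integrating twice gives $g'(c+y)<g'(c-y)$. Taking $y=c-z_-$, and using that $g'$ increases beyond $c$, we obtain

$$
z_++z_->2c. \tag{10}
$$

Now $b(h/2)=m(\beta/2-1)$. For $\beta\le2$ this gives $h\le2c$, so (10) excludes unequal maximizers for every $K$. For $K=2$ and $\beta>2$ we have $g''(h/2)>0$, so the equal partition is not a maximizer. Uniqueness at $\beta=2$ and compactness show that this transition is continuous.

**An estimate for $K\ge3$.** Suppose that an unequal maximizer exists. Then $\beta>2$, so $h>1.9$ and $m>0.95$. Also $b(m)<0$, so $c>m$. The function $\log\cosh h-h\tanh h$ is decreasing, and evaluating it at $1.9$ gives

$$
g'(z_-)=g'(z_+)\le g'(h)=\log\cosh h-hm<-0.58 .
$$

On the other hand, $g'(0.4)>\log\cosh0.4+0.4\tanh0.4-0.8>-0.58$. As $g'$ decreases on $[0,c]$, it follows that $z_->0.4$. By (10),

$$
h>2c+0.4(K-2)>2.3 .
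$$

Then $b(1)\cosh h=e^{-h}-\sinh(h-2)<0$, so in fact $c>1$. Consequently

$$
h>2+0.4(K-2),\qquad \cosh^2h>5K(K-1). \tag{11}
$$

The second inequality holds for $K=3$ because $\cosh^2(2.4)>30$. It follows for larger $K$ because increasing $h\ge2.4$ by $0.4$ more than doubles $\cosh^2h$.

**Uniqueness of the transition.** Let $K\ge3$ and $\bar z=h/K$. Let $D(h)\ge0$ be the maximum of $\sum_ag(z_a)$ minus $Kg(\bar z)$. It is continuous in $h$. We use two facts.

*(i) If $D(h)=0$, then $\bar z<c$.* The second order condition gives $\bar z\le c$. If $\bar z=c$, the displacement $\varepsilon(K-1,-1,\dots,-1)$ changes the sum by

$$
\tfrac16g'''(c)K(K-1)(K-2)\varepsilon^3+O(\varepsilon^4),
$$

which is positive for small $\varepsilon>0$.

*(ii) If $\bar z<c$ and an unequal maximizer exists, then $D(h')>D(h)$ for all $h'$ slightly above $h$.* Put $\Delta=\bar z-z_->0$. Increase $h$, keeping $z_-$ fixed and adding the increment to $z_+$. Since $m=\tanh h$, the advantage of this partition over the equal one has derivative

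$$
g'(z_+)-g'(\bar z)-\frac{K(K-1)\Delta^2}{\cosh^2h}.
$$

On $[z_-,\bar z]$ we have $-g''(z)\ge\frac25(\bar z-z)$. Hence $g'(z_+)-g'(\bar z)=g'(z_-)-g'(\bar z)\ge\Delta^2/5$. The derivative is positive by (11), which proves (ii).

Suppose that $D$ is positive on an interval and vanishes at its right endpoint $h_1$. By (i), $\bar z<c$ on some smaller interval $[h_1-\varepsilon,h_1]$. There $D$ attains a positive maximum at a point below $h_1$, contradicting (ii).

We know that $D=0$ for $\beta\le2$, and (i) gives $D>0$ for $h\ge9K/8$. Therefore $\{D>0\}=(h_K,\infty)$ for some $h_K>0$. Set $\beta_K=h_K/\tanh h_K$. Below $h_K$, facts (i) and (ii) exclude unequal maximizers. This proves parts 1 and 2.

As $h\downarrow h_K$, every limit of maximizers is a maximizer at $h_K$ with largest coordinate at least $c$. By (i), $c>h_K/K$. The transition is thus discontinuous, which completes part 3. Both types of maximizer exist at $h_K$, so

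$$
2+0.4(K-2)<h_K<9K/8 .
$$

**Large $K$.** Write

$$
g(z)=r(z)-z\log2+(1-m)z^2,\qquad r(z)=z\log(1+e^{-2z}).
$$

At $h=h_K$ we have $(1-m)h^2\to0$ as $K\to\infty$. Since $r''(z)=(z-1-e^{-2z})/\cosh^2z$, the derivative $r'$ decreases from $\log2$ to a negative minimum and then increases to zero. It has a single zero $z_*$, and $r'(0.57)>0>r'(0.58)$.

Let $\zeta$ be a limit point of $h_K/K$. If $\zeta>z_*$, take $K-1$ coordinates equal to $z_*$ and put the remainder in the last one. This beats the equal partition by at least $K(r(z_*)-r(\zeta))-o(K)>0$, a contradiction.

If $\zeta<z_*$, the unequal maximizer has $r'(z_-)\ge r'(\bar z)\to r'(\zeta)>0$. It also has $r'(z_+)<0$, because $z_+>c>1$. But stationarity requires

$$
r'(z_-)-r'(z_+)=2(1-m)(z_+-z_-)\to0,
$$

again a contradiction. Hence $h_K/K\to z_*$. Since $\beta_K/h_K\to1$, part 4 follows. ∎
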